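\documentclass{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\Jac}{\mathcal P}
\newcommand{\src}{\mathfrak s}
\newcommand{\tgt}{\mathfrak t}
\newcommand{\WGP}{W_G^{\mathrm{GP}}}

\begin{document}

\title{Skew group algebras of Jacobian algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite cyclic group $G$ act on a quiver with potential $(Q,W)$ with Jacobian algebra $\Lambda$. Under some assumptions on the action, Giovannini and Pasquali describe a basic version of $\Lambda G$ as the Jacobian algebra of an explicit quiver with potential $(Q_G,W_G)$. We give a short, self-contained proof of their theorem, in which no cyclic derivative is computed. The proof also corrects one coefficient in their formula for $W_G$. We show that the correction is harmless unless $W$ contains all four of their types of cycles, and that it is necessary in general.
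\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Giovannini and Pasquali \cite{GP19}, which describes the skew group algebra of a Jacobian algebra by an explicit quiver with potential (QP). Let a finite cyclic group $G$ act on a QP $(Q,W)$ with Jacobian algebra $\Lambda=\Jac(Q,W)$. Reiten and Riedtmann \cite{RR85} found the quiver $Q_G$ of a basic algebra $\eta(\Lambda G)\eta$ Morita equivalent to $\Lambda G$. The theorem supplies the relations.

\begin{thm2}[Theorem~\ref{thm:main}]
Let $G$ act on $(Q,W)$ as in \S\ref{subsec:assumptions}. Let $\eta$ and $Q_G$ be as in \S\ref{subsec:quiver}, and let $W_G$ be the potential \eqref{eq:WG}. Then
\[\Jac(Q_G,W_G)\cong\eta(\Lambda G)\eta.\]
\end{thm2}

The hypotheses, the idempotent and the quiver are those of \cite[Theorem~3.20]{GP19}. The potential differs in one respect: cycles passing only through fixed vertices carry a factor $1/|G|$, which is missing in \cite[Notation~3.18]{GP19}. Without this factor the statement is false in general, as Example~\ref{ex:counter} shows. It does hold as printed whenever one of the four permitted types of cycles is absent from $W$, and we prove this too (Proposition~\ref{prop:printed}).

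The proof in \cite{GP19} matches the cyclic derivatives of $W$ with those of $W_G$. It takes eight separate computations, one for each way in which a type of arrow can lie on a type of cycle. Other approaches establish a Morita equivalence of Ginzburg dg algebras. Amiot and Plamondon \cite{AP21} did this for groups of order two. Le Meur \cite{LM20} treats all finite groups by means of deformed Calabi--Yau completions, and expands the resulting potential in terms of intertwiners in \cite{LM18}. Giovannini, Pasquali and Plamondon \cite{GPP19} treat abelian groups by explicit computations with characters. The closest argument to ours is due to Bocklandt, Schedler and Wemyss \cite[\S\S2--3]{BSW10}. They define derivatives of homogeneous superpotentials over a semisimple $\mathbb C$-algebra using dual bimodules, and check that this calculus is compatible with Morita reduction and with the skew group algebras of the McKay correspondence.

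From \cite{BSW10} we take the idea of working with the sum $\sigma(W)$ of all rotations of $W$, which commutes with the vertices and with $G$. Our simplification is to remove the derivatives from the problem altogether, by the following observation:
\begin{center}
\emph{the Jacobian ideal is the smallest ideal $K$ such that $\sigma(W)\in\langle Q_1\rangle K$.}
\end{center}
This description involves only a product of ideals, so it passes directly to $(kQ)G$ and to $\eta((kQ)G)\eta$. It then suffices to see that $\sigma(W)$ and $\sigma(W_G)$ generate the same ideal of $(kQ)G$. For this we use the classical Hattori--Stallings trace $T$ of a Morita equivalence. Transporting $W$ by such a map is not new: it is done on Hochschild homology in \cite{LM20}, and on cycles $T$ agrees with the map $\operatorname{cyc}\circ\,\iota$ of \cite{GPP19}. Our proof relies on no result from these papers.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:setup} we recall the construction of $(Q_G,W_G)$ and state the theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:iv} deals with the factor $1/|G|$.

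\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We work over a field $k$. Ideals are two-sided, quivers are finite, and a vertex is identified with its trivial path. A path $q$ runs from $\src(q)$ to $\tgt(q)$, and $q=\tgt(q)\,q\,\src(q)$ in the path algebra. A \emph{cycle} is a path $c$ of positive length with $\src(c)=\tgt(c)$, and we say that it is \emph{based} at this vertex.

\subsection{Skew group algebras}
If a finite group $G$ acts on an algebra $A$, the \emph{skew group algebra} is $AG=\bigoplus_{h\in G}Ah$, with multiplication determined by $hv=h(v)h$ for $v\in A$. A $G$-stable ideal $I$ of $A$ generates the ideal $IG=\bigoplus_h Ih$ of $AG$, and $(A/I)G=AG/IG$.

\subsection{Quivers with potential}\label{subsec:qp}
A \emph{potential} $W$ on $Q$ is, in this article, a finite linear combination of cycles of length at least $3$, each taken up to rotation. Let $\sigma$ be the linear map defined on the span of the cycles by
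\[\sigma(\alpha_1\cdots\alpha_l)=\sum_{m=1}^l\alpha_m\cdots\alpha_l\alpha_1\cdots\alpha_{m-1}.\]
Then $\sigma(W)$ is a well-defined element of $kQ$. The \emph{cyclic derivatives} of $W$ are the unique elements $\partial_\alpha W\in\src(\alpha)kQ$ such that
\begin{equation}\label{eq:derivative}
\sigma(W)=\sum_{\alpha\in Q_1}\alpha\,\partial_\alpha W.
\end{equation}
They generate the \emph{Jacobian ideal} $I\subseteq kQ$. The \emph{Jacobian algebra} $\Jac(Q,W)$ is the quotient of the completed path algebra by the closure of $I$ \cite{DWZ08}. We call $I$ \emph{admissible} if it contains all paths of some length $N$. In this case the closure is the sum of $I$ and the space of series in paths of length at least $N$, so $\Jac(Q,W)=kQ/I$.

\section{Setup and result}\label{sec:setup}

The setting is that of \cite[\S3]{GP19}. We fix a QP $(Q,W)$ whose Jacobian ideal $I$ is admissible, and write $W=\sum_c a(c)c$ and $\Lambda=kQ/I$.

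\subsection{Assumptions}\label{subsec:assumptions}
A cyclic group $G=\langle g\rangle$ of order $n$ acts on $kQ$, subject to the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item There is a primitive $n$-th root of unity $\zeta\in k$, so $n$ is invertible in $k$.
\item $G$ sends vertices to vertices and arrows to scalar multiples of arrows.\label{A2}
\item Each vertex is either fixed by $G$ or has trivial stabiliser.\label{A3}
\item $G$ fixes $W$, up to rotation of cycles.\label{A4}
\item If both ends of an arrow $\alpha$ are fixed, then $g(\alpha)=\zeta^{b(\alpha)}\alpha$ for some $b(\alpha)\in\mathbb Z/n\mathbb Z$.
\item For every other arrow $\alpha$, the element $g(\alpha)$ is an arrow.
\item Counting with multiplicity, each cycle of $W$ passes through (i) no fixed vertex, (ii) exactly one fixed vertex, (iii) exactly one non-fixed vertex, or (iv) only fixed vertices. We call this its \emph{type}.\label{A7}
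\end{enumerate}
Discarding the scalars in \ref{A2} gives an action of $G$ on the quiver $Q$, denoted by $*$.

By \ref{A2} and \ref{A4}, the element $\sigma(W)$ is fixed by $G$. Applying $g$ to \eqref{eq:derivative}, we see that $g(\partial_\alpha W)$ is a multiple of $\partial_{g*\alpha}W$. Hence $I$ is $G$-stable and $G$ acts on $\Lambda$.

\subsection{The quiver $Q_G$}\label{subsec:quiver}

\begin{nota}
Choose a set $\E=\E'\sqcup\E''$ of representatives for the orbits of vertices, where $\E''$ is the set of fixed vertices. Put
\[\eta=\sum_{\varepsilon\in\E}\varepsilon,\qquad B=(kQ)G,\qquad C=\eta B\eta.\]
The algebras $B=\bigoplus_l B_l$ and $C=\bigoplus_l C_l$ are graded by path length. The index $\mu$ always runs over $\mathbb Z/n\mathbb Z$, and we set $e_\mu=\frac1n\sum_{i=0}^{n-1}\zeta^{i\mu}g^i$.
\end{nota}

The $e_\mu$ are orthogonal idempotents with sum $1$, and form a basis of $kG$. From the definition,
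\begin{equation}\label{eq:emu}
ge_\mu=\zeta^{-\mu}e_\mu,\qquad\text{and}\qquad \alpha e_\mu=e_{\mu-b(\alpha)}\alpha\quad\text{if both ends of $\alpha$ are fixed.}
\end{equation}

\begin{nota}
The vertices of $Q_G$ are the elements $\varepsilon$ for $\varepsilon\in\E'$ and $\varepsilon e_\mu$ for $\varepsilon\in\E''$. They are orthogonal idempotents with sum $\eta$. Each $*$-orbit of arrows of $Q$ contains exactly one arrow $\alpha$ of one of the four types below, and contributes the arrows of $Q_G$ listed next to it.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ll|ll}
\text{Type}&\multicolumn{2}{l|}{\text{Arrow of }Q}&\multicolumn{2}{l}{\text{Arrows of }Q_G}\\ \hline
(1)&\alpha\colon g^{t(\alpha)}(\varepsilon)\to\varepsilon'&\varepsilon,\varepsilon'\in\E'&\tilde\alpha=\alpha g^{t(\alpha)}&\varepsilon\to\varepsilon'\\
(2)&\alpha\colon\varepsilon\to\varepsilon'&\varepsilon\in\E',\ \varepsilon'\in\E''&\tilde\alpha^\mu=e_\mu\alpha&\varepsilon\to\varepsilon'e_\mu\\
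(3)&\alpha\colon\varepsilon\to\varepsilon'&\varepsilon\in\E'',\ \varepsilon'\in\E'&\tilde\alpha^\mu=\alpha e_\mu&\varepsilon e_\mu\to\varepsilon'\\
(4)&\alpha\colon\varepsilon\to\varepsilon'&\varepsilon,\varepsilon'\in\E''&\tilde\alpha^\mu=\alpha e_\mu&\varepsilon e_\mu\to\varepsilon'e_{\mu-b(\alpha)}
\end{array}
\]
\end{nota}

We will pass from $B$ to $C$ by means of the following decomposition of the identity.

\begin{nota}
Let $(x_j,y_j)$ run through the following pairs of elements of $B_0$:
\[(h\varepsilon,\ \varepsilon h^{-1})\quad\text{for }\varepsilon\in\E',\ h\in G,\qquad\qquad(\varepsilon e_\mu,\ \varepsilon e_\mu)\quad\text{for }\varepsilon\in\E'',\ \mu\in\mathbb Z/n\mathbb Z.\]
Then $f_j=y_jx_j$ is a vertex of $Q_G$, with $x_j=x_jf_j$ and $y_j=f_jy_j$. By \ref{A3},
\begin{equation}\label{eq:one}
\sum_jx_jy_j=1.
\end{equation}
\end{nota}

The next statement is due to Reiten and Riedtmann \cite[\S2.3]{RR85}. We include a proof for completeness.

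\begin{prop}\label{prop:RR}
The vertices and arrows above define an isomorphism $kQ_G\to C$.
\end{prop}

\begin{proof}
The algebra $C$ has a basis consisting of the elements $qh$, where $h\in G$ and $q$ is a path from $h(\E)$ to $\E$. In degree $0$ these are the $\varepsilon\in\E'$ and the $\varepsilon h$ with $\varepsilon\in\E''$. In degree $1$ they are $\alpha g^{t(\alpha)}$ for $\alpha$ of type (1), $h(\alpha)h=h\alpha$ for $\alpha$ of type (2), and $\alpha h$ for $\alpha$ of type (3) or (4). Replacing the basis $G$ of $kG$ by the $e_\mu$, we see that the map is bijective in degrees $0$ and $1$.

It remains to show that $C$ is the tensor algebra of $C_1$ over $C_0$. Multiplication factors as
\[C_1\otimes_{C_0}C_l\longrightarrow\eta B_1\otimes_{B_0}B_l\eta\longrightarrow C_{l+1}.\]
By \eqref{eq:one}, the first map has the inverse $v\otimes w\mapsto\sum_jvx_j\otimes y_jw$. The second is bijective because $B_1\otimes_{B_0}B_l\to B_{l+1}$ is: splitting off the leftmost arrow identifies both sides with $\bigoplus_{\alpha\in Q_1}\src(\alpha)B_l$.
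\end{proof}

From now on we identify $kQ_G$ with $C$, so that both $kQ$ and $kQ_G$ lie inside $B$.

\subsection{The potential $W_G$}

\begin{nota}\label{not:cycles}
After a rotation and a translation by the $*$ action, each cycle of $W$ takes one of the forms below, according to its type. Let $\mathcal C$ consist of one such representative $c$ for each orbit. To each $c\in\mathcal C$ we attach a linear combination $\bar c$ of cycles of $Q_G$.

In the first two types, $c=\alpha_1\,g^{t_1}(\alpha_2)\cdots g^{t_1+\dots+t_{l-1}}(\alpha_l)$ is based in $\E'$.
\begin{enumerate}[label=(\roman*)]
\item All $\alpha_i$ have type (1) and $t_i=t(\alpha_i)$. Put $\bar c=\tilde\alpha_1\cdots\tilde\alpha_l$.
\item Here $\alpha_1$ has type (3), $\alpha_2$ has type (2) and $t_2=0$, while for $i\geq3$ the arrow $\alpha_i$ has type (1) and $t_i=t(\alpha_i)$. The integer $t_1$ is the one called $p(c)$ in \cite{GP19}. Put
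\[\bar c=\sum_\mu\zeta^{-t_1\mu}\,\tilde\alpha_1^\mu\tilde\alpha_2^\mu\tilde\alpha_3\cdots\tilde\alpha_l.\]
\end{enumerate}
In the last two types, $c=\alpha_1\cdots\alpha_l$ is based in $\E''$. We write $b_i=b(\alpha_i)+\dots+b(\alpha_l)$ whenever this is defined.
\begin{enumerate}[label=(\roman*),start=3]
\item Here $\alpha_1$ has type (2), $\alpha_2$ has type (3), and the other arrows have type (4). Put
\[\bar c=\sum_\mu\tilde\alpha_1^\mu\tilde\alpha_2^{\mu-b_3}\cdots\tilde\alpha_{l-1}^{\mu-b_l}\tilde\alpha_l^\mu.\]
\item All $\alpha_i$ have type (4), and $b_1=0$ by \ref{A4}. Put
\[\bar c=\sum_\mu\tilde\alpha_1^{\mu-b_2}\tilde\alpha_2^{\mu-b_3}\cdots\tilde\alpha_{l-1}^{\mu-b_l}\tilde\alpha_l^\mu.\]
\end{enumerate}
Let $|G*c|$ be the number of cycles, up to rotation, in the orbit of $c$. We define
\begin{equation}\label{eq:WG}
W_G=\sum_{c\in\mathcal C}a(c)\,\frac{|G*c|}{n}\,\bar c.
\end{equation}
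\end{nota}

\begin{rmk}\label{rmk:compare}
A cycle of type (ii) or (iii) contains exactly one arrow from a non-fixed vertex to a fixed one, so its orbit has $n$ elements. Thus the terms of types (i)--(iii) in \eqref{eq:WG} are exactly those of \cite[Notation~3.18]{GP19}. In type (iv) the orbit has one element, and our coefficient is $a(c)/n$ where \cite{GP19} has $a(c)$. We return to this in Section~\ref{sec:iv}.
\end{rmk}

\subsection{Main result}

\begin{thm}\label{thm:main}
Under the assumptions of \S\ref{subsec:assumptions}, the Jacobian ideal of $W_G$ is $\eta(IG)\eta$, and
\[\Jac(Q_G,W_G)\cong\eta(\Lambda G)\eta.\]
\end{thm}

In \S\ref{subsec:ideals} we describe Jacobian ideals in terms of $\sigma$ alone. In \S\ref{subsec:trace} we show that $\sigma(W)$ and $\sigma(W_G)$ generate the same ideal of $B$. The two facts are combined in \S\ref{subsec:iso}.

\section{Proof of main result}\label{sec:proof}

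\subsection{Ideals containing the derivatives}\label{subsec:ideals}

\begin{lemma}\label{lem:criterion}
An ideal $K$ of $B$ contains all cyclic derivatives of $W$ if and only if $\sigma(W)\in B_1K$. An ideal $L$ of $C$ contains all cyclic derivatives of $W_G$ if and only if $\sigma(W_G)\in C_1L$.
\end{lemma}

\begin{proof}
We have $B_1K=\sum_{\alpha\in Q_1}\alpha K$. If $K$ contains the derivatives, then $\sigma(W)\in B_1K$ by \eqref{eq:derivative}. Conversely, let $\sigma(W)=\sum_\alpha\alpha r_\alpha$ with $r_\alpha\in K$. Expand both sides in the basis $\{qh\}$ of $B$, and keep the terms in which the path $q$ has leftmost arrow $\alpha$. This gives $\partial_\alpha W=\src(\alpha)r_\alpha\in K$. The same argument, in the basis of paths of $C=kQ_G$, proves the second statement.
\end{proof}

\subsection{The potential $W_G$ as a trace}\label{subsec:trace}
Define a linear map $T\colon B\to C$ by $T(v)=\sum_jy_jvx_j$. Explicitly,
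\begin{equation}\label{eq:T}
T(v)=\sum_{\varepsilon\in\E'}\sum_{h\in G}\varepsilon h^{-1}vh\varepsilon+\sum_{\varepsilon\in\E''}\sum_\mu e_\mu\varepsilon v\varepsilon e_\mu.
\end{equation}
By \ref{A4}, the translates of a term $a(c)c$ of $W$ are, up to rotation, the terms of $W$ in the orbit of $c$. Each of these is reached $n/|G*c|$ times. We may therefore represent $W$ by the element
\begin{equation}\label{eq:W}
W=\sum_{c\in\mathcal C}a(c)\,\frac{|G*c|}{n}\sum_{h\in G}h(c)\ \in kQ.
\end{equation}

\begin{lemma}\label{lem:trace}
We have $T(W)=nW_G$.
\end{lemma}

\begin{proof}
Conjugating $v$ by $g$ permutes the terms of the first sum in \eqref{eq:T}, and fixes those of the second by \eqref{eq:emu}. So $T(h(c))=T(c)$ for all $h\in G$. Comparing \eqref{eq:W} with \eqref{eq:WG}, it remains to check that $T(c)=\bar c$ for $c\in\mathcal C$.

In types (i) and (ii), the cycle $c$ is based in $\E'$, so \eqref{eq:T} gives $T(c)=c$. On the other hand,
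\[\bar c=\alpha_1g^{t_1}\alpha_2g^{t_2}\cdots\alpha_lg^{t_l}=c\,g^{t_1+\dots+t_l},\]
where in type (ii) we have used $\sum_\mu\zeta^{-t_1\mu}e_\mu=g^{t_1}$. The vertex $\src(c)$ lies both in $\E'$ and in $g^{t_1+\dots+t_l}(\E')$. Hence $g^{t_1+\dots+t_l}=1$ and $\bar c=c$.

In types (iii) and (iv), the cycle $c$ is based in $\E''$, so \eqref{eq:T} gives $T(c)=\sum_\mu e_\mu ce_\mu$. For an arrow $\alpha$ of type (4) we have $\alpha e_\mu=e_{\mu-b(\alpha)}\tilde\alpha^\mu$ by \eqref{eq:emu}. Applying this repeatedly from the right turns $e_\mu\alpha_1\cdots\alpha_le_\mu$ into the $\mu$-th term of $\bar c$.
\end{proof}

\begin{lemma}\label{lem:same}
The elements $\sigma(W)$ and $\sigma(W_G)$ generate the same ideal of $B$.
\end{lemma}

\begin{proof}
Let $c=\alpha_1\cdots\alpha_l$ be any cycle of $Q$. Inserting \eqref{eq:one} between consecutive arrows gives
\[T(c)=\sum_{j_1,\dots,j_l}(y_{j_l}\alpha_1x_{j_1})(y_{j_1}\alpha_2x_{j_2})\cdots(y_{j_{l-1}}\alpha_lx_{j_l}).\]
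Each factor $y_i\alpha x_j$ lies in $f_iC_1f_j$, so it is a linear combination of arrows of $Q_G$ from $f_j$ to $f_i$. Hence $\sigma$ sends each summand to the sum of the $l$ rotations of its factors. Summing over the indices, we get $\sigma(T(c))=T(\sigma(c))$.

The element $\sigma(W)$ is a $G$-invariant linear combination of cycles, so it commutes with $B_0$. By Lemma~\ref{lem:trace},
\[n\,\sigma(W_G)=\sigma(T(W))=T(\sigma(W))=u\,\sigma(W),\qquad\text{where}\quad u=\sum_jy_jx_j=n\sum_{\varepsilon\in\E'}\varepsilon+\sum_{\varepsilon\in\E''}\varepsilon.\]
Thus $\sigma(W_G)$ lies in the ideal generated by $\sigma(W)$. Conversely, $u$ has an inverse $u^{-1}$ in $C_0$, and
\[\sigma(W)=\sum_jx_j\,\sigma(W)\,y_j=n\sum_jx_ju^{-1}\sigma(W_G)\,y_j.\qedhere\]
\end{proof}

\subsection{Isomorphism of algebras}\label{subsec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be an ideal of $B$, and put $L=K\cap C=\eta K\eta$. Since $BB_1=B_1B$, the space $B_1K$ is also an ideal of $B$. Moreover
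\[B_1K\cap C=\eta B_1K\eta=C_1L,\]
because $\eta vr\eta=\sum_j(\eta vx_j)(y_jr\eta)$ for $v\in B_1$ and $r\in K$. Together with Lemma~\ref{lem:same}, this gives
\[\sigma(W)\in B_1K\iff\sigma(W_G)\in B_1K\iff\sigma(W_G)\in C_1L.\]
By Lemma~\ref{lem:criterion}, $K$ contains the derivatives of $W$ if and only if it contains those of $W_G$. The two families therefore generate the same ideal of $B$.

In other words, if $I'\subseteq C$ is the Jacobian ideal of $W_G$, then $IG=BI'B$. Hence $\eta(IG)\eta=CI'C=I'$. If $I$ contains all paths of length $N$, then $I'\supseteq\eta B_N\eta=C_N$, so $I'$ is admissible. By \S\ref{subsec:qp} we conclude that
\[\Jac(Q_G,W_G)=C/I'=\eta B\eta/\eta(IG)\eta\cong\eta(B/IG)\eta=\eta(\Lambda G)\eta.\qedhere\]
\end{proof}

\begin{rmk}
Assumption \ref{A7} serves only to write $T(W)$ out in the form \eqref{eq:WG}. If it is dropped, we can take $W_G=\frac1nT(W)$ as the definition, and the rest of the proof is unchanged.
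\end{rmk}

\section{Cycles of type (iv)}\label{sec:iv}

Write $W_G=U_1+U_2+U_3+U_4$, where the four summands collect the terms of \eqref{eq:WG} of types (i)--(iv). By Remark~\ref{rmk:compare}, the potential printed in \cite{GP19} is
\[\WGP=U_1+U_2+U_3+nU_4.\]
The discrepancy arises in the proof of \cite[Lemma~4.7(4)]{GP19}, where the sum over the one-element orbit of a cycle of type (iv) is given $n$ terms. It can often be absorbed by rescaling arrows.

\begin{prop}\label{prop:printed}
If at least one of the types {\rm(i)--(iv)} does not occur in $W$, then $\Jac(Q_G,\WGP)\cong\eta(\Lambda G)\eta$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to compare $\WGP$ with $W_G$. If two potentials $U$ and $U'$ have no arrow in common, then $U+nU'$ and $U+U'$ have the same derivatives up to nonzero scalars, and so the same Jacobian algebra. By Notation~\ref{not:cycles}, $U_i$ and $U_j$ have no arrow in common when $|i-j|\geq2$.

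If $U_3=0$ or $U_4=0$, take $U=U_1+U_2+U_3$ and $U'=U_4$. If $U_1=0$ or $U_2=0$, first apply the automorphism of $kQ_G$ which multiplies by $n$ every arrow $\tilde\alpha^\mu$ with $\alpha$ of type (2). It sends $\WGP$ to $U_1+n(U_2+U_3+U_4)$. Now take $U=U_1$ and $U'=U_2+U_3+U_4$.
\end{proof}

When all four types occur, the conclusion can fail. The following example is modelled on the central extensions of preprojective algebras of Etingof and Rains \cite{ER06}. It has loops, which the hypotheses of \cite{GP19} allow.

\begin{ex}\label{ex:counter}
Let $k=\mathbb C$, let $Q$ be the quiver
\[
\xymatrix@C=4em{
\varepsilon_1\ar@(ul,dl)_{\lambda_1}\ar@<.5ex>[r]^{\beta_1}&
\varepsilon_0\ar@(ul,ur)^{\lambda_0}\ar@<.5ex>[l]^{\alpha_1}\ar@<-.5ex>[r]_{\alpha_2}&
\varepsilon_2\ar@(ur,dr)^{\lambda_2}\ar@<-.5ex>[l]_{\beta_2}
}
\]
with $\alpha_i\colon\varepsilon_0\to\varepsilon_i$ and $\beta_i\colon\varepsilon_i\to\varepsilon_0$, and let
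\[W=\sum_{i=1}^2\Big(\tfrac23\lambda_i^3-\alpha_i\beta_i\lambda_i+\beta_i\alpha_i\lambda_0\Big)-\tfrac13\lambda_0^3.\]
The group $G$ of order $2$ acts by exchanging the indices $1$ and $2$. Assumptions (A1)--(A7) hold, and the four terms displayed have types (i), (ii), (iii) and (iv) respectively.

We first check that $I$ is admissible. The relations of $kQ/I$ are
\[\alpha_i\beta_i=2\lambda_i^2,\qquad\beta_1\alpha_1+\beta_2\alpha_2=\lambda_0^2,\qquad\beta_i\lambda_i=\lambda_0\beta_i,\qquad\lambda_i\alpha_i=\alpha_i\lambda_0\qquad(i=1,2).\]
In particular $z=\lambda_0+\lambda_1+\lambda_2$ is central. The elements $q_i=\beta_i\alpha_i$ satisfy $q_i^2=2\lambda_0^2q_i$, so $q_1^2=(\lambda_0^2-q_2)^2=\lambda_0^4$. Therefore
\[\lambda_0^8=q_1^4=4\lambda_0^4q_1^2=4\lambda_0^8.\]
It follows that $\lambda_0^8=0$ and $2\lambda_i^{10}=\alpha_i\lambda_0^8\beta_i=0$, so $z^{10}=0$. A path of length $3$ either contains a loop or has the form $\alpha_jq_i$ or $q_i\beta_j$. Modulo $z$ the loops vanish, $q_i=\pm q_j$ and $\alpha_j\beta_j=0$. So every path of length $3$ is a multiple of $z$ in $kQ/I$, and $I$ contains all paths of length $30$. Thus all hypotheses of \cite[Theorem~3.20]{GP19} are satisfied, and $\eta(\Lambda G)\eta$ is finite dimensional.

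Now take $\E=\{\varepsilon_0,\varepsilon_1\}$. The quiver $Q_G$ has three vertices, and
\[\WGP=\tfrac23(\tilde\lambda_1)^3+\sum_{\mu=0}^1\Big(-\tilde\alpha_1^\mu\tilde\beta_1^\mu\tilde\lambda_1+\tilde\beta_1^\mu\tilde\alpha_1^\mu\tilde\lambda_0^\mu-\tfrac13(\tilde\lambda_0^\mu)^3\Big).\]
The cyclic derivatives of this potential are
\[2(\tilde\lambda_1)^2-\sum_{\mu=0}^1\tilde\alpha_1^\mu\tilde\beta_1^\mu,\qquad
\tilde\beta_1^\mu\tilde\alpha_1^\mu-(\tilde\lambda_0^\mu)^2,\qquad
\tilde\lambda_0^\mu\tilde\beta_1^\mu-\tilde\beta_1^\mu\tilde\lambda_1,\qquad
\tilde\alpha_1^\mu\tilde\lambda_0^\mu-\tilde\lambda_1\tilde\alpha_1^\mu.\]
Each is a combination of parallel paths of length $2$ whose coefficients add up to zero. Consider the continuous homomorphism from the completed path algebra of $Q_G$ to $M_3(\mathbb C[[X]])$ which sends a vertex $f$ to the matrix unit $E_{ff}$ and every arrow $f\to f'$ to $XE_{f'f}$. It kills all the derivatives, and sends the powers of $\tilde\lambda_1$ to linearly independent matrices. Hence $\Jac(Q_G,\WGP)$ is infinite dimensional, and is not isomorphic to $\eta(\Lambda G)\eta$.

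The potential $W_G$ of Theorem~\ref{thm:main} is obtained from $\WGP$ by replacing the coefficient $-\frac13$ with $-\frac16$.
\end{ex}

\begin{thebibliography}{BSW10}

\bibitem[AP21]{AP21}
C.~Amiot and P.-G.~Plamondon, \emph{The cluster category of a surface with punctures via group actions}, Adv. Math. \textbf{389} (2021), 107884.

\bibitem[BSW10]{BSW10}
R.~Bocklandt, T.~Schedler and M.~Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra \textbf{214} (2010), 1501--1522.

\bibitem[DWZ08]{DWZ08}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008), 59--119.

\bibitem[ER06]{ER06}
P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra \textbf{299} (2006), 570--588.

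\bibitem[GP19]{GP19}
S.~Giovannini and A.~Pasquali, \emph{Skew group algebras of Jacobian algebras}, J. Algebra \textbf{526} (2019), 112--165. Formulas and numbering are cited from the arXiv version, arXiv:1805.04041.

\bibitem[GPP19]{GPP19}
S.~Giovannini, A.~Pasquali and P.-G.~Plamondon, \emph{Quivers with potentials and actions of finite abelian groups}, arXiv:1912.11284.

\bibitem[LM18]{LM18}
P.~Le~Meur, \emph{On the Morita reduced versions of skew group algebras of path algebras}, arXiv:1810.12612.

\bibitem[LM20]{LM20}
P.~Le~Meur, \emph{Crossed products of Calabi--Yau algebras by finite groups}, J. Pure Appl. Algebra \textbf{224} (2020), 106394.

\bibitem[RR85]{RR85}
I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the representation theory of Artin algebras}, J. Algebra \textbf{92} (1985), 224--282.

\end{thebibliography}

\end{document}
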